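\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\bF}{\mathbf F}
\newcommand{\bA}{\mathbf A}
\newcommand{\Nl}{\mathbf N_{<}}
\newcommand{\Ng}{\mathbf N_{\ge}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
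\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\kk}{\Bbbk}
\newcommand{\w}{\mathsf w}
\newcommand{\bde}{\boldsymbol\delta}
\newcommand{\Di}{\Delta^\imath}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[$\mathrm{i}$Quantum loop algebras for arbitrary quivers]{Drinfeld presentations and coideal structures of\\ $\mathrm{i}$quantum loop algebras for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37.}
\keywords{iQuantum loop algebras, Quantum symmetric pairs, Drinfeld presentation, Shuffle algebras}

\begin{abstract}
We attach an iquantum loop algebra $\Ui$ to every quantum loop algebra $\U$ with a quasi-split involution, including those of Kac--Moody algebras and of quivers. The Serre relations of $\Ui$ are the Wick products of those of $\U$, and a PBW theorem holds. The main result is that $\Ui$ is a comodule algebra for the coproduct of Drinfeld--Jimbo type, and hence a coideal subalgebra of a completion of $\U$ whenever it has a character. Highest weight $\U$-modules then restrict to $\Ui$ at every value of the spectral parameter. Under hypotheses which hold in finite and simply-laced Kac--Moody types, every simple $\ell$-weight $\Ui$-module is a quotient of such a restriction with finite-dimensional weight spaces.
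\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we construct a quantum symmetric pair $(\U,\Ui)$ in Drinfeld form from any finite set $\I$ with an involution $\tau$ and any rational functions $g_{ij}(x)$, for $i,j\in\I$, which have no zero or pole at $x=0$ and satisfy
\begin{equation}\label{eq:g}
g_{ij}(x)\,g_{ji}(x^{-1})=1,\qquad g_{\tau i,\tau j}(x)=g_{ji}(x).
\end{equation}
The algebras $\U$ which arise include the quantum affine and quantum toroidal algebras, and the doubles of the shuffle algebras of quivers with involution.
\vspace{2mm}

The iquantum groups of Letzter and Kolb \cite{Let99,Ko14} are coideal subalgebras of Drinfeld--Jimbo quantum groups. Drinfeld presentations of the quasi-split affine ones were obtained in \cite{BK20,LW21,Z22,LWZ23,LWZ24}, and the last case was settled by Lu, Pan, Wang and Zhang \cite{LPWZ25}. Such a theorem has two halves. It gives relations among currents which define an algebra of the expected size, and it realizes this algebra as a coideal subalgebra for the Drinfeld--Jimbo coproduct. The second half is the source of representations. The proofs use the Chevalley generator at the affine node and the relative braid group, so they require $(g_{ij})$ to come from a Cartan matrix of finite type.

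Beyond finite type, Lu and Pan \cite{LuP26} used the iHopf algebras of \cite{CLPRW25} to extend the current presentation to Kac--Moody algebras and to construct a coaction for the \emph{Drinfeld} coproduct; see the account in \cite[\S1]{ALPV26}. Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV26} constructed the corresponding topological coideal subalgebras. Their formulas are infinite series in the spectral parameter, and their restriction functor is defined under a genericity condition on poles. They point out that the Serre relations for quivers are not known. They also expect the Drinfeld and the standard coactions to be related by a twist in finite type, where both are available.

The goal of this paper is to establish both halves for all data \eqref{eq:g}. The relations of $\Ui$ are obtained from those of $\U^-$ by one rule, which replaces each product of currents by its Wick product; see Theorem~\ref{thm:PBW}. The long Serre relation of \cite{LPWZ25} is an instance of this rule; see Example~\ref{ex:AIII}. Our main result, Theorem~\ref{thm:main}, constructs a coassociative coaction
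\[
\Di\colon \Ui\longrightarrow\Ui\hot\U
\]
for the coproduct of Drinfeld--Jimbo type. Each weight component of $\Di(b)$ is a finite sum, and on the generators of loop degree zero $\Di$ is given by the Letzter--Kolb formula. Any character of $\Ui$ turns $\Di$ into an embedding; see Corollary~\ref{cor:embed}.

There are two Drinfeld coactions, one infinite in positive loop degrees and the other in negative loop degrees. We show that they are intertwined by the image of the canonical element of $\U$ under the Wick map, and that this image factors into a positive and a negative part. Conjugation by the two factors yields one and the same coaction, which is therefore bounded in both directions. Several ingredients are borrowed. The description of a coideal subalgebra by a star product, and of its quasi $R$-matrix \cite{BW18} as the image of a canonical element, is due to Kolb and Yakimov \cite{KY20} in the Drinfeld--Jimbo setting. The passage between the two coproducts of a quantum affine algebra by a partial $R$-matrix is due to \cite{KT94,EKP07}. Slope factorizations, and coproducts of Drinfeld--Jimbo type on general quantum loop algebras, are due to Negu\c t \cite{N26}.
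\vspace{2mm}

As a consequence, any $\Ui$-module can be tensored with any highest weight $\U$-module, with no genericity condition. The boundary $q$-characters are multiplicative, as shown in finite type in \cite{P25,LiP26}; see Corollary~\ref{cor:modules}. The non-generic parameters allow us to prove an analogue of Casselman's subrepresentation theorem. Theorem~\ref{thm:quotient} determines all $\ell$-weights of $\Ui$, and shows that every simple $\ell$-weight module is a quotient of a highest weight $\U$-module with finite-dimensional weight spaces.

Three limitations should be noted. The embedding and Theorem~\ref{thm:quotient} need a character of $\Ui$, which we construct for the main families but not for all data; see Proposition~\ref{prop:char}. In finite type we compare $\Di$ with the Letzter--Kolb coaction only in loop degree zero and for the $q$-Onsager algebra. Finally, the central element $C$ of \cite{LPWZ25} is set to $1$.
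\vspace{2mm}

The plan of the paper is the following. In Section~\ref{sec:U}, we review quantum loop algebras and prove the slope factorization in the form we need. In Section~\ref{sec:Wick}, we define $\Ui$ and establish the PBW theorem and the Drinfeld coaction. In Section~\ref{sec:main}, we formulate the main theorem and its consequences. Its proof is given there up to one identity, which is verified in Section~\ref{sec:verify}.

\section{Quantum loop algebras and slope factorization}\label{sec:U}

In this section, we set up notation for quantum loop algebras, following \cite{N22a,N26}, and factor their negative halves.

\subsection{Structure functions}

Let $\kk$ be a field of characteristic $0$, and fix $g_{ij}\in\kk(x)$ as in \eqref{eq:g}. Write $g_{ij}=p_{ij}/q_{ij}$ in lowest terms, with $q_{ij}(0)=1$. Note that $g_{ij}$ has no zero or pole at $\infty$, and that $g_{i,\tau j}=g_{j,\tau i}$. In an identity of formal series, $g_{ij}(x)^{\pm1}$ is always expanded in nonnegative powers of the displayed argument $x$. We put $\bde(x)=\sum_{k\in\Z}x^k$.

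\begin{example}\label{ex:g}
(1) A symmetrized generalized Cartan matrix $(b_{ij})$, with a diagram involution $\tau$ preserving it, gives $g_{ij}(x)=(v^{b_{ij}}-x)/(1-v^{b_{ij}}x)$.

(2) Take a quiver with vertex set $\I$, an involution $a\mapsto a^*$ reversing the arrows, and weights $t_a\in\kk^\times$. Put
\[
g_{ij}(x)=\prod_{a\colon i\to j}\frac{t_{a^*}-x}{1-t_ax}.
\]
Then \eqref{eq:g} holds if the arrows $\tau i\to\tau j$ and the arrows $j\to i$ carry the same pairs $(t_a,t_{a^*})$. The algebras acting on the K-theory of Nakajima varieties come, up to normalization, from a doubled quiver with $t_at_{a^*}=v^{-2}$ and an extra loop $a=a^*$ of weight $v^2$ at each vertex.
\end{example}

\subsection{The pairing}

Let $\bF$ and $\mathbf E$ be the free algebras on $f_{i,k}$ and on $e_{i,k}$, for $i\in\I$ and $k\in\Z$. These generators have \emph{degree} $k$, and \emph{weight} $-\alpha_i$ and $\alpha_i$ in $\Z\I$ respectively. Put $f_i(z)=\sum_k f_{i,k}z^k$ and $e_i(z)=\sum_k e_{i,k}z^k$. Throughout, $F$ denotes a word
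\[
F=f_{i_1}(z_1)\cdots f_{i_n}(z_n).
\]
We write $F_A$ for its subword indexed by $A\subset\{1,\dots,n\}$, and $F_{\hat a}$ for the subword omitting the $a$th letter. Define
\[
\rho(F)=\sum_{A}\ \prod_{a\in A,\ b\notin A,\ a<b}g_{i_ai_b}(z_a/z_b)\ F_{A^c}\otimes F_A ,
\]
and write $\rho(x)=\sum x'\otimes x''$ for $x\in\bF$, with homogeneous $x',x''$. For fixed $x$, the degree of $x''$ is bounded above, that of $x'$ is bounded below, and each bihomogeneous component is a finite sum. The map $\rho$ is coassociative.

Define a pairing $\mathbf E\otimes\bF\to\kk$, under which words of different lengths are orthogonal, by
\begin{equation}\label{eq:pair}
\langle e_{j_1}(y_1)\cdots e_{j_n}(y_n),F\rangle
=(-1)^n\sum_{\sigma\in S_n}\prod_a\delta_{i_a,j_{\sigma a}}\bde(z_a/y_{\sigma a})
\prod_{a<b,\ \sigma a>\sigma b}g_{i_ai_b}(z_a/z_b).
\end{equation}
Then $\langle u_1u_2,x\rangle=\sum\langle u_1,x'\rangle\langle u_2,x''\rangle$. Let $\theta\colon\bF\to\mathbf E$ be the isomorphism $f_i(z)\mapsto e_{\tau i}(z^{-1})$. By \eqref{eq:g}, the form $\langle\theta x_1,x_2\rangle$ on $\bF$ is symmetric. Its radical $K$ is therefore a homogeneous ideal, and each component of $\rho(K)$ lies in $K\otimes\bF+\bF\otimes K$. We put $\U^-=\bF/K$ and $\U^+=\mathbf E/\theta(K)$. By \eqref{eq:pair}, $K$ contains the coefficients of
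\begin{equation}\label{eq:quad}
q_{ij}(z/y)f_i(z)f_j(y)-p_{ij}(z/y)f_j(y)f_i(z).
\end{equation}

A Laurent polynomial $s(z_1,\dots,z_n)$, symmetric in the variables with the same index $i_a$, defines an operator $F\mapsto sF$ on a weight space of $\bF$. We call it a \emph{symmetric multiplier}. Symmetric multipliers preserve $K$, because of the delta functions in \eqref{eq:pair}.

The components of $\rho$ with a single letter in the first or the second factor are
\begin{align*}
D_i(z)F&=\sum_{a:\ i_a=\tau i}\bde(zz_a)\prod_{b<a}g_{i,\tau i_b}(zz_b)\,F_{\hat a},\\
D'_i(z)F&=\sum_{a:\ i_a=\tau i}\bde(zz_a)\prod_{b>a}g_{\tau i,i_b}(z^{-1}z_b^{-1})\,F_{\hat a}.
\end{align*}
We have $D_i(z)x\in\bF(\!(z)\!)$ and $D'_i(z)x\in\bF(\!(z^{-1})\!)$. Both operators preserve $K$, and $D_j(y)$ commutes with $D'_i(z)$ by coassociativity. Moreover,
\begin{equation}\label{eq:adjD}
\langle e_{\tau i}(z^{-1})u,x\rangle=-\langle u,D_i(z)x\rangle,\qquad
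\langle u\,e_{\tau i}(z^{-1}),x\rangle=-\langle u,D'_i(z)x\rangle .
\end{equation}

\subsection{Quantum loop algebras}

Put $\varphi_i^\pm(z)=\sum_{m\ge0}\varphi^\pm_{i,\pm m}z^{\pm m}$, where $\varphi^\pm_{i,\pm m}$ has degree $\pm m$ and weight $0$. Let $\U^0_\pm$ be the polynomial algebra on these coefficients, with the $\varphi^\pm_{i,0}$ inverted, and let $\U^0=\U^0_+\otimes\U^0_-$. The \emph{quantum loop algebra} $\U$ is generated by $\U^-,\U^0,\U^+$ subject to
\begin{align*}
\varphi_i^+(z)f_j(y)&=g_{ij}(z/y)f_j(y)\varphi_i^+(z), &
f_j(y)\varphi_i^-(z)&=g_{ji}(y/z)\varphi_i^-(z)f_j(y),\\
e_j(y)\varphi_i^+(z)&=g_{ij}(z/y)\varphi_i^+(z)e_j(y), &
\varphi_i^-(z)e_j(y)&=g_{ji}(y/z)e_j(y)\varphi_i^-(z),
\end{align*}
\[
[e_i(z),f_j(y)]=\delta_{ij}\,\bde(z/y)\big(\varphi_i^-(z)-\varphi_i^+(z)\big).
\]
This is the double shuffle algebra of \cite[\S2]{N26}, with $g_{ij}(x)=\zeta_{ji}(x^{-1})/\zeta_{ij}(x)$ and with the sign of the degree reversed. In particular, $\U\cong\U^-\otimes\U^0\otimes\U^+$. We put $\cB=\U^0\U^+\cong\U^0_+\otimes\U^+\otimes\U^0_-$.

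The map $\theta$ extends to an involution of $\U$ with $\varphi_i^\pm(z)\mapsto\varphi^\mp_{\tau i}(z^{-1})$. For $x\in\U^-$, the relations give
\begin{equation}\label{eq:ex}
[e_{\tau i}(z^{-1}),x]=\varphi^-_{\tau i}(z^{-1})\,D_i(z)x-D'_i(z)x\ \varphi^+_{\tau i}(z^{-1}).
\end{equation}
Put $r_i=\theta D_i\theta$ and $r'_i=\theta D'_i\theta$. Applying $\theta$ to \eqref{eq:ex} and \eqref{eq:adjD}, we obtain, for $u\in\U^+$,
\begin{equation}\label{eq:fu}
\begin{gathered}
{}[f_i(z),u]=\varphi_i^+(z)\,r_i(z)u-r'_i(z)u\ \varphi_i^-(z),\\
\langle r_i(z)u,x\rangle=-\langle u,f_i(z)x\rangle,\qquad
\langle r'_i(z)u,x\rangle=-\langle u,xf_i(z)\rangle.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:nondeg}
If $u\in\U^+$ has nonzero weight and commutes with all $f_{i,k}$, then $u=0$.
\end{lemma}

\begin{proof}
The first term of $[f_i(z),u]$ in \eqref{eq:fu} is linear in the generators of $\U^0_+$, and the second does not involve them. Hence $r_i(z)u=0$ for all $i$, and $u$ is orthogonal to $\U^-$.
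\end{proof}

Let $\U^-_{\le n}$ be the span of the words of length at most $n$, and let $\cA$ be an algebra. We denote by $\cA\hot\U$ the algebra of formal sums $\sum_{\beta\in\Z\I}x_\beta$, where $x_\beta\in\cA\otimes\U^-_{\le n}\cB$ has weight $\beta$ and $n$ is independent of $\beta$. Here and below, weight and degree refer to the last tensor factor. The larger algebra $\cA\hot_+\U$ (respectively $\cA\hot_-\U$) is obtained by allowing each $x_\beta$ to be an infinite sum of homogeneous elements whose degrees tend to $+\infty$ (respectively $-\infty$). Thus
\begin{equation}\label{eq:cap}
(\cA\hot_+\U)\cap(\cA\hot_-\U)=\cA\hot\U .
\end{equation}

The two \emph{Drinfeld coproducts} are given on generators by
\begin{align*}
\Delta_\pm(f_i(z))&=f_i(z)\otimes\varphi_i^\pm(z)+1\otimes f_i(z),\\
\Delta_\pm(e_i(z))&=e_i(z)\otimes1+\varphi_i^\mp(z)\otimes e_i(z),
\end{align*}
with all $\varphi^+_i(z)$ and $\varphi^-_i(z)$ group-like. We use the standard fact that $\Delta_+$ defines a homomorphism $\U\to\U\hot_+\U$; see \cite[\S2]{N26}.

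\subsection{Slope factorization}

Let $\Nl$ consist of the $x\in\U^-$ such that the components of $\rho(x)$ with $\wt x''\ne0$ and $\deg x''\ge0$ vanish. Let $\Ng$ consist of the $x\in\U^-$ such that the components with $\deg x'<0$ vanish. Homogeneous elements of $\Nl$ of nonzero weight have negative degree, and those of $\Ng$ have nonnegative degree.

\begin{lemma}[cf.\ \cite{N26}]\label{lem:slope}
The spaces $\Nl$ and $\Ng$ are finite-dimensional in each weight and degree. Multiplication $\Nl\otimes\Ng\to\U^-$ is bijective, and
\begin{equation}\label{eq:orth}
\langle\theta(x_1x_2),x_3x_4\rangle=\langle\theta x_1,x_3\rangle\langle\theta x_2,x_4\rangle
\qquad(x_1,x_3\in\Nl,\ x_2,x_4\in\Ng).
\end{equation}
\end{lemma}

\begin{proof}
A homogeneous $x\in\U^-$ is determined by the series $\langle e_{j_1}(y_1^{-1})\cdots e_{j_n}(y_n^{-1}),x\rangle$. By \eqref{eq:pair}, each of them is the expansion in $|y_1|\ll\dots\ll|y_n|$ of a rational function. This function is homogeneous of degree $\deg x$, and is a Laurent polynomial divided by $\prod_{a<b}q_{j_bj_a}(y_a/y_b)$. Interchanging $(j_a,y_a)$ and $(j_{a+1},y_{a+1})$ multiplies it by a factor $g(y_a/y_{a+1})^{\pm1}$, which does not change its order at $y_b=0$ or $y_b=\infty$ for any $b$. If $x\in\Ng$, none of these functions has a pole at $y_1=0$, and hence none has a pole at any $y_b=0$. The exponents in the numerators are then bounded below in terms of $\wt x$, which leaves a finite-dimensional space. For $\Nl$ one argues in the same way at $y_n=\infty$.

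By its definition, $\rho(x_1x_2)$ is a sum of terms
\begin{equation}\label{eq:mult}
x_1'\,\tilde x_2'\otimes\tilde x_1''\,x_2'' .
\end{equation}
Here $\tilde x_1''$ and $\tilde x_2'$ are obtained from $x_1''$ and $x_2'$ by symmetric multipliers of degrees $-m$ and $m$, with $m\ge0$. The multipliers are absent if $x_1''$ or $x_2'$ is a scalar. Now $\theta(\Nl)$ is orthogonal to $\U^-x$ if $\wt x\neq0$ and $\deg x\ge0$, and $\theta(\Ng)$ is orthogonal to $x\U^-$ if $\deg x<0$. Hence only the term $x_3\otimes x_4$ of $\rho(x_3x_4)$ pairs nontrivially with $\theta x_1\otimes\theta x_2$. This proves \eqref{eq:orth}.

Next we prove surjectivity. Call $(m,\gamma)$ a \emph{cut} of a homogeneous $x\ne0$ if $\rho(x)$ has a nonzero component with $\deg x''=m$ and $\wt x''=-\gamma$. Order the pairs lexicographically, using a total order on $\N\I$ which refines the partial order. The pair $(0,0)$ is always a cut, and there is a largest cut $(m,\gamma)$, say with component $\sum x_1\otimes x_2$. By coassociativity and maximality, this component lies in $\Nl\otimes\Ng$. In \eqref{eq:mult}, the second factor then has degree less than $m$ unless $x_1''$ is a scalar, and $\deg x_2''\le m$. So $\sum x_1x_2$ has the same largest cut as $x$, with the same component. Thus $x-\sum x_1x_2$ is zero or has a smaller largest cut. In a given weight only finitely many possible cuts lie between $(0,0)$ and $(m,\gamma)$, so surjectivity follows by induction.

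By surjectivity and \eqref{eq:orth}, the form is nondegenerate on $\Nl$ and on $\Ng$. Hence it is nondegenerate on their tensor product, and multiplication is injective.
\end{proof}

\section{Wick products and a Drinfeld presentation}\label{sec:Wick}

In this section, we define $\Ui$ by generators and relations, prove the PBW theorem, and construct the Drinfeld coaction.

\subsection{Wick products}

Put $B_i(z)=\sum_{k\in\Z}B_{i,k}z^k$ and $\Theta_i(z)=\sum_{m\ge0}\Theta_{i,m}z^m$. Let $\cT$ be the polynomial algebra on the $\Theta_{i,m}$, with the $\Theta_{i,0}$ inverted. Let $\bA$ be generated by $\cT$ and the $B_{i,k}$ subject to
\begin{equation}\label{eq:TB}
\Theta_i(z)B_j(y)=G_{ij}(z,y)B_j(y)\Theta_i(z),\qquad
G_{ij}(z,y)=\frac{g_{ij}(z/y)}{g_{i,\tau j}(zy)} .
\end{equation}
Thus $\bA$ is the smash product of $\cT$ with the free algebra on the $B_{i,k}$. The \emph{Wick map} $\w\colon\bF\to\bA$ is the linear map defined recursively by $\w(1)=1$ and
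\begin{equation}\label{eq:left}
B_i(z)\,\w(x)=\w(f_i(z)x)+\Theta_i(z)\,\w(D_i(z)x).
\end{equation}
Each coefficient is a finite sum, because $D_i(z)x\in\bF(\!(z)\!)$.

To solve the recursion, write $B_a=B_{i_a}(z_a)$ and $\{ab\}=\delta_{i_a,\tau i_b}\bde(z_az_b)\Theta_{i_a}(z_a)$. Then $\w(F)$ is the sum of the products $X_1\cdots X_n$ over all partial matchings of $\{1,\dots,n\}$. Here $X_a=B_a$ if $a$ is unmatched, while a matched pair $a<a'$ contributes
\[
X_a=-\{aa'\}\prod_b g_{i_a,\tau i_b}(z_az_b),\qquad X_{a'}=1,
\]
where $b$ runs over the indices with $a<b<a'$ which are not matched to an index smaller than $a$. For $n=2$ and $n=3$, this gives
\begin{equation}\label{eq:w23}
B_1B_2-\{12\},\qquad
B_1B_2B_3-\{12\}B_3-B_1\{23\}-g_{i_1i_2}(z_1/z_2)B_2\{13\}.
\end{equation}

\begin{lemma}
We have
\begin{align}
\Theta_i(z)\,\w(F)&=\prod_aG_{ii_a}(z,z_a)\ \w(F)\,\Theta_i(z),\label{eq:equiv}\\
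\w(x)\,B_i(z)&=\w(xf_i(z))+\w(D'_i(z)x)\,\Theta_{\tau i}(z^{-1}).\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
A matched pair contributes $G_{ij}(z,y)G_{i,\tau j}(z,y^{-1})=1$ to the product in \eqref{eq:equiv}, so this identity follows from \eqref{eq:TB}.

The identity \eqref{eq:right} is clear for $x=1$. Assume it for words of length at most that of $x$, and let us prove it for $f_j(y)x$. Put $SF=\prod_bg_{j,\tau i_b}(yz_b)F$ and $S'F=\prod_bg_{ji_b}(y/z_b)F$. Then
\begin{align*}
D_j(y)\big(xf_i(z)\big)&=\big(D_j(y)x\big)f_i(z)+\delta_{i,\tau j}\bde(yz)\,Sx,\\
D'_i(z)\big(f_j(y)x\big)&=f_j(y)D'_i(z)x+\delta_{i,\tau j}\bde(yz)\,S'x .
\end{align*}
We omit the arguments and write $\Theta'=\Theta_{\tau i}(z^{-1})$. By \eqref{eq:left} and the inductive assumption,
\begin{align*}
\w(f_jxf_i)&=B_j\big(\w(x)B_i-\w(D'_ix)\Theta'\big)-\Theta_j\big(\w(D_jx)B_i-\w(D'_iD_jx)\Theta'\big)\\
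&\quad-\delta_{i,\tau j}\bde(yz)\,\Theta_j\w(Sx).
\end{align*}
By \eqref{eq:left} alone, $\w(f_jx)B_i-\w(D'_i(f_jx))\Theta'$ is the same expression, with $D_jD'_i$ in place of $D'_iD_j$ and $\w(S'x)\Theta_j$ in place of $\Theta_j\w(Sx)$. The operators $D_j,D_i'$ commute, and the last two terms agree by \eqref{eq:equiv}.
\end{proof}

\subsection{The presentation and the PBW theorem}

\begin{definition}
The \emph{iquantum loop algebra} $\Ui$ is the quotient of $\bA$ by the relations $\w(r)=0$, for $r\in K$.
\end{definition}

\begin{theorem}\label{thm:PBW}
The maps $t\otimes x\mapsto t\,\w(x)$ and $t\otimes x\mapsto\w(x)\,t$ are bijections $\cT\otimes\U^-\to\Ui$. If $\Sigma$ is a set of homogeneous generators of the ideal $K$, then $\Ui$ is the quotient of $\bA$ by the relations $\w(r)=0$, for $r\in\Sigma$.
\end{theorem}

\begin{proof}
Filter $\bA$ by the number of factors $B_{i,k}$. The leading term of $\w(x)$ is $x$ with $f$ replaced by $B$, so both maps are bijections $\cT\otimes\bF\to\bA$. Since $K$ is stable under symmetric multipliers, \eqref{eq:equiv} gives $\cT\w(K)=\w(K)\cT$. Since $K$ is an ideal stable under $D_i$ and $D_i'$, this subspace is a two-sided ideal by \eqref{eq:left} and \eqref{eq:right}. This proves the first statement. The ideal generated by $\w(\Sigma)$ lies in $\cT\w(K)$ and has the same leading terms, so the two coincide.
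\end{proof}

For instance, \eqref{eq:quad} yields the relation
\begin{equation}\label{eq:iquad}
\begin{split}
&q_{ij}(z/y)B_i(z)B_j(y)-p_{ij}(z/y)B_j(y)B_i(z)\\
&\qquad=\delta_{i,\tau j}\,\bde(zy)\big(q_{ij}(z^2)\Theta_i(z)-p_{ij}(z^2)\Theta_j(y)\big).
\end{split}
\end{equation}
Explicit sets $\Sigma$ are known in the following cases, where $v$ is not a root of unity. In finite type and in simply-laced Kac--Moody type, $K$ is generated by \eqref{eq:quad} and Drinfeld's Serre relations \cite{NT24,N22b}. For any symmetric Cartan matrix, it is generated by \eqref{eq:quad} and the zig-zag relations of \cite{N22b}. For the doubled quivers treated in \cite{NSS21}, it is generated by \eqref{eq:quad} and cubic relations, to which \eqref{eq:w23} applies.

\begin{example}\label{ex:AIII}
Take Example~\ref{ex:g}(1) in type $A_{2r}$ with $\tau\neq\mathrm{id}$, and substitute
\[
\Theta_i(z)=(v-v^{-1})^{-1}g_{i,\tau i}(z^2)\,\K_{\tau i}\,\boldsymbol\Theta_i(z),\qquad\boldsymbol\Theta_i(0)=1 .
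\]
Then \eqref{eq:TB} and \eqref{eq:iquad} become the relations of \cite[\S4]{LPWZ25} other than the Serre relations, at $C=1$. Let $b_{ij}=-1$ and $[2]=v+v^{-1}$, and put
\[
\mathbb S=\Sym_{y_1,y_2}\big(B_j(z)B_i(y_1)B_i(y_2)-[2]B_i(y_1)B_j(z)B_i(y_2)+B_i(y_1)B_i(y_2)B_j(z)\big).
\]
If $j\ne\tau i$, no two letters can be matched, and the relation is $\mathbb S=0$. If $j=\tau i$, then \eqref{eq:w23} gives
\begin{align*}
\mathbb S&=\Sym_{y_1,y_2}\bde(zy_2)\Big(\big(1+g_{ii}(y_1/y_2)\big)\Theta_j(z)B_i(y_1)-[2]B_i(y_1)\Theta_j(z)\\
&\hspace{3.6cm}+\big(1+g_{ii}(y_2/y_1)\big)B_i(y_1)\Theta_i(y_2)-[2]\Theta_i(y_2)B_i(y_1)\Big)\\
&=-[2]\Sym_{y_1,y_2}\bde(zy_2)B_i(y_1)\bigg(\frac{(1-vz^2)\,\K_i\boldsymbol\Theta_j(z)}{(v^2-zy_1)(1-v^{-1}z/y_1)}
+\frac{v(1-vy_2^2)\,\K_j\boldsymbol\Theta_i(y_2)}{(1-v^2y_2/y_1)(1-vy_1y_2)}\bigg).
\end{align*}
The last Serre relation of \cite[\S4]{LPWZ25} takes the same form once its Cartan factors are moved to the right. So $\Ui$ is the affine iquantum group of type ${\rm AIII}^{(\tau)}_{2r}$ at $C=1$.
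\end{example}

\subsection{Normal ordering}

Given series of operators $C_i(z)$, we write $C(x)$ for the image of $x\in\bF$ under $f_i(z)\mapsto C_i(z)$. We call $(C,A,T)$ a \emph{boson triple} if the $T_i(z)$ are commuting invertible power series, both $C_j(y)$ and $A_j(y)$ satisfy \eqref{eq:TB} with $T$ in place of $\Theta$, and
\begin{equation}\label{eq:boson}
A_i(z)C_j(y)=g_{ij}(z/y)C_j(y)A_i(z)+\delta_{i,\tau j}\bde(zy)T_i(z).
\end{equation}
We use only two such triples. For the first, $A_{i,k}$ kills any given vector for $k\ll0$, and the sums below are finite on each vector. The second acts on a space of series with degrees tending to $+\infty$. There $A_{i,k}$ tends to $0$ on each vector as $k\to-\infty$, the operators in any one sum lower the degree by a bounded amount, and the sums converge.

\begin{lemma}\label{lem:normal}
For a boson triple, the representation $B_i\mapsto C_i+A_i$, $\Theta_i\mapsto T_i$ of $\bA$ sends $\w(x)$ to $W(x)=\sum C(x')A(x'')$.
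\end{lemma}

\begin{proof}
Iterating \eqref{eq:boson} and moving $T_i(z)$ to the left, we find
\[
A_i(z)C(F)=\prod_bg_{ii_b}(z/z_b)\,C(F)A_i(z)+T_i(z)\,C(D_i(z)F).
\]
Split the sum $\rho(f_i(z)x)$ according to the factor which contains the first letter, and use $(D_i\otimes1)\rho=\rho D_i$. This gives $W(f_i(z)x)=(C_i(z)+A_i(z))W(x)-T_i(z)W(D_i(z)x)$, which is the recursion \eqref{eq:left}.
\end{proof}

The same computation without the term $T_i(z)$ gives the binomial formula
\begin{equation}\label{eq:binom}
(C^1+C^2)(x)=\sum C^1(x')C^2(x''),\quad\text{if } C^2_i(z)C^1_j(y)=g_{ij}(z/y)C^1_j(y)C^2_i(z).
\end{equation}

By Theorem~\ref{thm:PBW} and \eqref{eq:equiv}, the map $tx\mapsto t\,\w(x)$ identifies the smash product $\U^-\rtimes\cT$ with $\Ui$ as a $\cT$-bimodule. Let $c_i(z)$ be the operator on $\Ui$ which corresponds to left multiplication by $f_i(z)$. Write left multiplication by $B_i(z)$ as $c_i(z)+a_i(z)$. Then $a_i(z)\w(x)=\Theta_i(z)\w(D_i(z)x)$ by \eqref{eq:left}.

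\begin{lemma}\label{lem:ca}
The operators $(c,a,\Theta)$ form a boson triple, and $c(K)=a(K)=0$.
\end{lemma}

\begin{proof}
The relation \eqref{eq:TB} holds for $B$ and $c$, and hence for $a$. On a vector $\w(x)$, the relation \eqref{eq:boson} follows from \eqref{eq:TB} and
\[
D_i(z)\big(f_j(y)x\big)=\delta_{i,\tau j}\bde(zy)\,x+g_{i,\tau j}(zy)f_j(y)D_i(z)x .
\]
It extends to the vectors $t\,\w(x)$, since its three terms commute with $\cT$ by the same rule. Clearly $c(K)=0$. For homogeneous $r\in K$, Lemma~\ref{lem:normal} gives $\sum c(r')a(r'')=0$. By induction on the length of $r$, all components other than $a(r)$ vanish. Hence $a(r)=0$.
\end{proof}

\begin{proposition}\label{prop:factor}
We have $\w(x_1x_2)=\w(x_1)\w(x_2)$, for $x_1\in\Nl$ and $x_2\in\Ng$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:normal} and \ref{lem:ca}, $\w(x_1)\w(x_2)=\sum c(x_1')a(x_1'')\w(x_2)$. The term with $x_1''$ a scalar is $\w(x_1x_2)$, and in every other term $\deg x_1''<0$. On the other hand,
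\[
a(F)\w(x_2)=\prod_{b<b'}G_{i_{b'}i_b}(z_{b'},z_b)^{-1}\prod_b\Theta_{i_b}(z_b)\cdot\w\big(D_{i_1}(z_1)\cdots D_{i_n}(z_n)x_2\big).
\]
The part of the last factor of total degree $d$ in $z_1,\dots,z_n$ comes from the components of $\rho(x_2)$ with $\deg x_2'=d$, so it vanishes for $d<0$. The other factors also involve only monomials of nonnegative total degree. Hence $a(x)\w(x_2)=0$ whenever $\deg x<0$.
\end{proof}

\subsection{The Drinfeld coactions}

On the generators of $\Ui$, we set
\begin{align*}
\Di_\pm(\Theta_i(z))&=\Theta_i(z)\otimes\varphi_i^+(z)\varphi^-_{\tau i}(z^{-1}),\\
\Di_+(B_i(z))&=B_i(z)\otimes\varphi_i^+(z)+1\otimes f_i(z)+\Theta_i(z)\otimes\varphi_i^+(z)e_{\tau i}(z^{-1}),\\
\Di_-(B_i(z))&=B_i(z)\otimes\varphi_i^-(z)+1\otimes f_i(z)+\Theta_{\tau i}(z^{-1})\otimes e_{\tau i}(z^{-1})\varphi_i^-(z).
\end{align*}
The coefficients lie in $\Ui\hot_\pm\U$. By inspection, every generator $b$ satisfies
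\begin{equation}\label{eq:Dcoass}
(\Di_\pm\otimes1)\Di_\pm(b)=(1\otimes\Delta_\pm)\Di_\pm(b).
\end{equation}
For Kac--Moody algebras, the counterpart of the next statement is due to \cite{LuP26,ALPV26}.

\begin{proposition}\label{prop:Dr}
The map $\Di_+$ extends to a homomorphism $\Ui\to\Ui\hot_+\U$.
\end{proposition}

\begin{proof}
Let $\Di_+(B_i(z))$ act by left multiplication on the space of series in $\Ui\otimes\U$ with degrees tending to $+\infty$. It acts as the sum of
\begin{gather*}
C^1_i(z)=1\otimes f_i(z),\qquad C^2_i(z)=c_i(z)\otimes\varphi_i^+(z),\\
A^1_i(z)=a_i(z)\otimes\varphi_i^+(z),\qquad A^2_i(z)=\Theta_i(z)\otimes\varphi_i^+(z)e_{\tau i}(z^{-1}).
\end{gather*}
Each of these satisfies \eqref{eq:TB} with $T_i(z)=\Di_+(\Theta_i(z))$. In particular, $\Di_+$ is defined on $\bA$. If $X$ comes after $Y$ in the list $C^1,C^2,A^1,A^2$, then $X_i(z)Y_j(y)-g_{ij}(z/y)Y_j(y)X_i(z)$ vanishes, with two exceptions. It equals $\delta_{i,\tau j}\bde(zy)$ times
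\begin{align*}
&\Theta_i(z)\otimes\varphi_i^+(z)\varphi_j^+(y), &&\text{for }(X,Y)=(A^1,C^2),\\
&\Theta_i(z)\otimes\varphi_i^+(z)\big(\varphi_j^-(y)-\varphi_j^+(y)\big), &&\text{for }(X,Y)=(A^2,C^1).
\end{align*}
Hence $(C^1+C^2,A^1+A^2,T)$ is a boson triple. Furthermore,
\begin{gather*}
C^2(F)=c(F)\otimes\prod_b\varphi^+_{i_b}(z_b),\qquad A^1(F)=a(F)\otimes\prod_b\varphi^+_{i_b}(z_b),\\
A^2(F)=\prod_{b<b'}g_{i_b,\tau i_{b'}}(z_bz_{b'})\ \prod_b\Theta_{i_b}(z_b)\otimes\prod_b\varphi^+_{i_b}(z_b)\ \theta(F).
\end{gather*}
All the products here expand into symmetric multipliers, so by Lemma~\ref{lem:ca} each of the four families kills $K$. By \eqref{eq:binom}, so do $C^1+C^2$ and $A^1+A^2$. By Lemma~\ref{lem:normal}, $\Di_+(\w(K))$ acts as zero. Applying it to $1\otimes1$ shows that it is zero.
\end{proof}

\section{A coideal realization of iquantum loop algebras}\label{sec:main}

In this section, we construct the coaction of Drinfeld--Jimbo type and apply it to representations. One identity in the proof is postponed to Section~\ref{sec:verify}.

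\subsection{Unipotent twists}

By Lemma~\ref{lem:slope}, homogeneous bases of $\Nl$ and $\Ng$ have dual bases $\{x^*\}$ in $\theta(\Nl)$ and $\theta(\Ng)$. Summing over these bases, we define
\begin{align*}
\cR_+&=\sum_{x\in\Nl}\w(x)\otimes x^*, & \cR_-&=\sum_{x\in\Ng}\w(x)\otimes x^*,\\
R_+&=\sum_{x\in\Nl}x\otimes x^*, & R_-&=\sum_{x\in\Ng}x\otimes x^*.
\end{align*}
Then $\cR_\pm\in\Ui\hot_\pm\U$ and $R_\pm\in\U\hot_\pm\U$.

We also need completions of $\cA\otimes\U\otimes\U$. Let $(\beta_2,d_2)$ and $(\beta_3,d_3)$ denote the weights and degrees of the last two factors. Let $\cE_+$ be the algebra of formal sums of homogeneous components in which each of $\beta_3,\beta_2,d_3,d_2$ is bounded below once the preceding ones are fixed. Define $\cE_-$ in the same way, with $d_3,d_2$ bounded above.

An element $X$ of $\cA\hot_+\U$ or $\cE_+$ is called \emph{unipotent} if $X-1$ is a sum of terms whose last factor lies in $\U^+$ and has nonzero weight and positive degree. In $\cA\hot_-\U$ and $\cE_-$ we require nonpositive degree instead. Unipotent elements are invertible, and $\cR_\pm,R_\pm$ are unipotent.

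\begin{lemma}\label{lem:unique}
Let $b^\pm_{i,k}$ be elements of $\cA\hot_\pm\U$, or of $\cE_\pm$. Assume that each equals $f_{i,k}$, placed in the last factor, plus terms whose last factor lies in $\cB$. Then there is at most one pair $(X,Y)$ of unipotent elements such that $X^{-1}b^+_{i,k}X=Yb^-_{i,k}Y^{-1}$ as formal sums, for all $i,k$.
\end{lemma}

\begin{proof}
Suppose that two pairs $(X_1,Y_1)$ and $(X_2,Y_2)$ agree in all weights of height less than that of $\beta$. Subtract the two equations and take the component of weight $\beta-\alpha_i$. All terms involving only components of $X_s,Y_s$ of smaller height cancel, and we are left with
\[
\big[f_{i,k},\ (X_1-X_2)_\beta+(Y_1-Y_2)_\beta\big]=0 .
\]
This holds separately for each homogeneous component, so the sum vanishes by Lemma~\ref{lem:nondeg}. Its first summand has positive degrees and its second has nonpositive degrees. Hence both vanish.
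\end{proof}

\subsection{The coaction of Drinfeld--Jimbo type}

The following is our main result.

\begin{theorem}\label{thm:main}
There are algebra homomorphisms $\Delta\colon\U\to\U\hot\U$ and $\Di\colon\Ui\to\Ui\hot\U$ with the following properties.
\begin{enumerate}
\item For all generators $b$ of $\U$ and of $\Ui$ respectively,
\begin{equation}\label{eq:main}
\begin{aligned}
\Delta(b)&=R_+^{-1}\Delta_+(b)R_+=R_-\Delta_-(b)R_-^{-1},\\
\Di(b)&=\cR_+^{-1}\Di_+(b)\cR_+=\cR_-\Di_-(b)\cR_-^{-1}.
\end{aligned}
\end{equation}
No other pair of unipotent elements conjugates $\Di_+$ and $\Di_-$ to the same map in this way.
\item We have $(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta$ and $(\Di\otimes1)\Di=(1\otimes\Delta)\Di$. Both maps are counital for $e_i(z),f_i(z)\mapsto0$, $\varphi_i^\pm(z)\mapsto1$.
\item We have
\begin{equation}\label{eq:B0}
\Di(B_{i,0})=B_{i,0}\otimes\varphi^+_{i,0}+1\otimes f_{i,0}+\Theta_{i,0}\otimes\varphi^+_{i,0}e_{\tau i,0}.
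\end{equation}
The second factors of $\Di(B_{i,k})-1\otimes f_{i,k}$ lie in $\cB$. Those of $\Di(\Theta_i(z))-\Theta_i(z)\otimes\varphi_i^+(z)\varphi^-_{\tau i}(z^{-1})$ lie in $\cB$ and have nonzero weight.
\end{enumerate}
\end{theorem}

We claim no novelty for $\Delta$; cf.\ \cite{KT94,EKP07,N26}. It is included because the same argument produces it.

\begin{proof}
We assume for now the second equality in each line of \eqref{eq:main}, which is Proposition~\ref{prop:verify}. By Proposition~\ref{prop:Dr}, the conjugate of $\Di_+$ by $\cR_+$ is a homomorphism. By \eqref{eq:cap}, it maps the generators, and hence all of $\Ui$, into $\Ui\hot\U$. This defines $\Di$, and $\Delta$ is defined in the same way. It follows that $\Di_-$ and $\Delta_-$ extend to homomorphisms as well. The uniqueness in (1) is Lemma~\ref{lem:unique}.

Next we prove (3). The element $\cR_+^{-1}\Di_+(B_{i,0})\cR_+$ has only nonnegative degrees, and $\cR_-\Di_-(B_{i,0})\cR_-^{-1}$ has only nonpositive degrees. So $\Di(B_{i,0})$ is the degree zero part of $\Di_+(B_{i,0})$, which is \eqref{eq:B0}. The other statements of (3), and counitality, follow from $[f_{i,k},\U^+]\subset\cB$ and the form of $\cR_+$ and $R_+$.

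It remains to prove coassociativity. We treat $\Di$; for $\Delta$ one replaces $B_{i,k},\cR_\pm$ by $f_{i,k},R_\pm$. Both composites are homomorphisms into $\cE_+\cap\cE_-$, so it suffices to compare them on a generator $b$. Put
\[
b^\pm=(\Di\otimes1)\Di_\pm(b),\qquad X_1=(\Di\otimes1)\cR_+,\qquad Y_1=(\Di\otimes1)\cR_- .
\]
Applying $\Di\otimes1$ to \eqref{eq:main}, we get
\begin{equation}\label{eq:c1}
(\Di\otimes1)\Di(b)=X_1^{-1}b^+X_1=Y_1b^-Y_1^{-1}.
\end{equation}

By \eqref{eq:binom}, the second factors of $\Delta_+(\theta x)$ are obtained from the $\theta(x'')$ by symmetric multipliers which do not lower the degree. Likewise, those of $\Delta_-(\theta x)$ are obtained from the $\theta(x')$ by symmetric multipliers which do not raise the degree. By the definitions of $\Nl$ and $\Ng$, it follows that $(1\otimes\Delta_\pm)\cR_\pm$ lies in $\cE_\pm$, and that
\[
X_2=\cR_{+,12}^{-1}\cdot(1\otimes\Delta_+)\cR_+\cdot R_{+,23},\qquad
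Y_2=R_{-,23}\cdot(1\otimes\Delta_-)\cR_-\cdot\cR_{-,12}^{-1}
\]
are unipotent. By \eqref{eq:Dcoass} and \eqref{eq:main},
\[
(1\otimes\Delta_+)\Di_+(b)=(\Di_+\otimes1)\Di_+(b)=\cR_{+,12}\,b^+\,\cR_{+,12}^{-1}.
\]
Now apply $1\otimes\Delta_+$ to $\cR_+\Di(b)=\Di_+(b)\cR_+$, and conjugate by $R_{+,23}$. The result is the first equality in
\begin{equation}\label{eq:c2}
(1\otimes\Delta)\Di(b)=X_2^{-1}b^+X_2=Y_2b^-Y_2^{-1},
\end{equation}
and the second is obtained in the same way in $\cE_-$. For $b=B_{i,k}$, Lemma~\ref{lem:unique} applies to \eqref{eq:c1} and \eqref{eq:c2}, and gives $X_1=X_2$. Hence the two composites agree on all generators.
\end{proof}

\begin{example}
Let $\I$ be a point and $g(x)=(v^2-x)/(1-v^2x)$, with $v$ generic, so that $\Ui$ is the $q$-Onsager algebra. The degree $1$ part of $\cR_+$ is $-B_{-1}\otimes e_1$. The second factors of the degree $0$ part of $\cR_-$ are powers of $e_0$, which commute with $e_1\varphi^-_0$. We compute the degrees $\le0$ of $\Di(B_{-1})$ from $\cR_+$ and the degrees $\ge1$ from $\cR_-$, and find
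\[
\Di(B_{-1})=1\otimes f_{-1}+B_{-1}\otimes\varphi_0^-+\Theta_0\otimes e_1\varphi_0^- .
\]
Together with \eqref{eq:B0}, this is the usual coproduct on the two generators $B_0$ and $B_{-1}\Theta_0^{-1}$.
\end{example}

\subsection{Coideal subalgebras}

Put $\widehat\U=\kk\hot\U$.

\begin{corollary}\label{cor:embed}
For every algebra homomorphism $\varepsilon\colon\Ui\to\kk$, the map $\iota=(\varepsilon\otimes1)\Di\colon\Ui\to\widehat\U$ is injective, and $\Delta\iota=(\iota\otimes1)\Di$. Thus $\Ui$ is a right coideal subalgebra of $\widehat\U$.
\end{corollary}

\begin{proof}
The identity follows from Theorem~\ref{thm:main}(2). Let $\iota_0\colon\cT\to\U^0$ send $\Theta_i(z)$ to $\varepsilon(\Theta_i(z))\varphi_i^+(z)\varphi^-_{\tau i}(z^{-1})$. It is injective, since it becomes an isomorphism onto $\U^0_+$ when all $\varphi_i^-(z)$ are set to $1$. Write a nonzero element of $\Ui$ as $\sum_s\w(x_s)t_s$, with the $x_s$ homogeneous and linearly independent and all $t_s\ne0$. Let $n$ be the maximal length of the $x_s$. By Theorem~\ref{thm:main}(3), the part of its image in weights of height $-n$ is $\sum x_s\iota_0(t_s)$, summed over the $x_s$ of length $n$. This is nonzero.
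\end{proof}

\begin{proposition}\label{prop:char}
Assume that $K$ is generated by \eqref{eq:quad} and by homogeneous elements whose weights do not lie in $(1+\tau)\Z\I$. Assume also that $g_{ii}\ne-1$ whenever $\tau i=i$. Then $\Ui$ has a character $\varepsilon$ with $\varepsilon(B_{i,k})=0$ for all $i,k$.
\end{proposition}

The condition on weights holds for all relations of odd length, and for Drinfeld's Serre relations when $\tau=\mathrm{id}$. So the proposition applies in finite type, in simply-laced Kac--Moody type, and to the doubled quivers of \cite{NSS21} which satisfy \eqref{eq:g}.

\begin{proof}
By \eqref{eq:g}, $p_{i,\tau i}(x)=\kappa_ix^{m_i}q_{\tau i,i}(x^{-1})$, where $m_i=m_{\tau i}=\deg q_{i,\tau i}$ and $\kappa_i\kappa_{\tau i}=1$. Choose polynomials $Q_i$ with $Q_i(0)\neq0$ and $Q_i(z)=\kappa_iz^{2m_i}Q_{\tau i}(z^{-1})$. If $m_i>0$, one can take $Q_i=1+\kappa_iz^{2m_i}$. If $m_i=0$, there are constant solutions by the assumption on $g_{ii}$. Define a character of $\bA$ by
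\[
\varepsilon(B_i(z))=0,\qquad\varepsilon(\Theta_i(z))=Q_i(z)/q_{i,\tau i}(z^2).
\]
It kills both sides of \eqref{eq:iquad}. If $\wt r\notin(1+\tau)\Z\I$, then every term of $\w(r)$ contains an unmatched letter, so $\varepsilon(\w(r))=0$. Now apply Theorem~\ref{thm:PBW}.
\end{proof}

\subsection{Applications to representations}

A $\U$-module is called \emph{bounded} if each vector is killed by all but finitely many weight spaces of $\U^+$. Highest weight modules are bounded. An \emph{$\ell$-weight} of a $\Ui$-module is the tuple $\xi=(\xi_i(z))$ of eigenvalues of the $\Theta_i(z)$ on a common eigenvector. An \emph{$\ell$-weight module} is a $\Ui$-module on which $\cT$ acts locally finitely. In this subsection $\kk$ is algebraically closed.

\begin{corollary}\label{cor:modules}
Let $M$ be a $\Ui$-module, and let $V,W$ be bounded $\U$-modules. Then $M\otimes V$ is a $\Ui$-module, and $(M\otimes V)\otimes W=M\otimes(V\otimes W)$.

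Assume that $M$ is finite-dimensional, and that $V$ is graded by $-\N\I$ with finite-dimensional components. Then $M\otimes V$ is an $\ell$-weight module. Its $\ell$-weights, counted with multiplicity, are $\big(\xi_i(z)\psi_i^+(z)\psi^-_{\tau i}(z^{-1})\big)$, where $\xi$ runs over the $\ell$-weights of $M$ and $\psi^\pm$ over the eigenvalues of $\varphi^\pm$ on $V$.
\end{corollary}

\begin{proof}
Only finitely many weight components of an element of $\Ui\hot\U$ act nontrivially on a given vector of $M\otimes V$. Similarly, $V\otimes W$ is a bounded $\U$-module. The first statement now follows from Theorem~\ref{thm:main}(2). The second follows from the triangularity in Theorem~\ref{thm:main}(3).
\end{proof}

Let $\psi=(\psi_i(z))$ be rational functions with no zero or pole at $0$ and $\infty$. The Verma module $M(\psi)=\U\otimes_{\cB}\kk1_\psi$ is induced from the character of $\cB$ which kills all $e_{i,k}$ and sends $\varphi_i^+(z)$ and $\varphi_i^-(z)$ to the expansions of $\psi_i$ at $0$ and $\infty$. Let $P\ne0$ be a polynomial divisible by the denominators of all $\psi_i$, and let $S$ be the span of the coefficients of all $P(z)f_i(z)1_\psi$. Then $S$ is killed by all $e_{j,k}$ and is stable under $\U^0$. We put
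\[
V(\psi,P)=M(\psi)/\U S .
\]

\begin{theorem}\label{thm:quotient}
Let $\varepsilon$ be a character of $\Ui$ which kills all $B_{i,k}$, and restrict $\U$-modules along $\iota$. Assume that for each $j$ some $g_{ij}$ is nonconstant.
\begin{enumerate}
\item A tuple $\xi$ of invertible power series is an $\ell$-weight of some $\ell$-weight module if and only if the $\xi_i$ are rational and
\begin{equation}\label{eq:FE}
\xi_i(z)=g_{i,\tau i}(z^2)\,\xi_{\tau i}(z^{-1})\quad\text{as rational functions.}
\end{equation}
\item The modules $V(\psi,P)$ have finite-dimensional weight spaces. Every simple $\ell$-weight module, and in particular every finite-dimensional simple $\Ui$-module, is a quotient of the restriction of some $V(\psi,P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step 1}. Let $M$ be an $\ell$-weight module, and let $L\subset M$ be finite-dimensional and $\cT$-stable. We claim that $\sum_kB_{j,k}L$ is finite-dimensional, and that $P(y)B_j(y)L=0$ for some polynomial $P\neq0$.

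Write $\log(g_{ij}(x)/g_{ij}(0))=\sum_m\gamma_{ij}^mx^m$ and $\log(\Theta_i(z)/\Theta_{i,0})=\sum_mH_{i,m}z^m$. By \eqref{eq:TB},
\[
[H_{i,m},B_j(y)]=\big(\gamma^m_{ij}y^{-m}-\gamma^m_{i,\tau j}y^m\big)B_j(y).
\]
By the assumption for $j$ and $\tau j$, there is $H\in\cT$ with $[H,B_j(y)]=\lambda(y)B_j(y)$, where the Laurent polynomial $\lambda$ contains both positive and negative powers. Then $\kk[y^{\pm1}]$ is a finite $\kk[\lambda]$-module. So all the maps $B_{j,k}|_L$ are obtained from finitely many of them by applying polynomials in $\operatorname{ad}H$. Hence they lie in $\operatorname{Hom}(L,L')$, for one finite-dimensional $\cT$-stable subspace $L'$. If $\mu$ is the minimal polynomial of $\operatorname{ad}H$ on this space, then $\mu(\lambda(y))B_j(y)L=0$. The claim follows.

\underline{Step 2}. Let $m\in M$ be an eigenvector with $\ell$-weight $\xi$. Apply \eqref{eq:iquad} with $j=\tau i$ to $m$. By Step 1, used twice, the left-hand side is killed by a polynomial $P(z)\neq0$. Hence
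\[
P(z)q_{i,\tau i}(z^2)\xi_i(z)=P(z)p_{i,\tau i}(z^2)\xi_{\tau i}(z^{-1}).
\]
The two sides lie in $\kk(\!(z)\!)$ and $\kk(\!(z^{-1})\!)$, so they are Laurent polynomials. This proves the necessity in (1). In particular, the series $\varepsilon_i(z)=\varepsilon(\Theta_i(z))$ are rational and satisfy \eqref{eq:FE}.

\underline{Step 3}. Let $\xi$ be rational and satisfy \eqref{eq:FE}. Then $s_i=\xi_i/\varepsilon_i$ satisfies $s_i(z)=s_{\tau i}(z^{-1})$, and has no zero or pole at $0$ and $\infty$. We claim that there is a $\psi$ with
\begin{equation}\label{eq:psi}
\xi_i(z)=\varepsilon_i(z)\,\psi_i(z)\,\psi_{\tau i}(z^{-1}).
\end{equation}
On an orbit $\{i\neq\tau i\}$, take $\psi_i=s_i$ and $\psi_{\tau i}=1$. If $i=\tau i$, then $s_i$ is a rational function of $z+z^{-1}$ of degree zero. It is therefore a constant times a product of factors $(z-a)(z^{-1}-a)/\big((z-b)(z^{-1}-b)\big)$ with $a,b\ne0$. The claim follows.

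\underline{Step 4}. Let $\psi$ satisfy \eqref{eq:psi}. By Theorem~\ref{thm:main}(3), $1_\psi$ is an eigenvector with $\ell$-weight $\xi$. If $S'\subset M(\psi)$ is a $\cB$-submodule, then $\cB$ preserves each $\U^-_{\le n}S'$, so $B_{i,k}$ acts as $f_{i,k}$ on the associated graded space. Hence $\Ui S'=\U S'$. For $S'=\kk1_\psi$, the same observation and Theorem~\ref{thm:PBW} give $M(\psi)\cong\Ui\otimes_{\cT}\kk_\xi$.

Since $\varepsilon$ kills the $B_{i,k}$, the element $(\varepsilon\otimes1)\cR_+$ has no component of weight $\alpha_i$. So $\iota(B_{i,k})$ has no component of weight $0$, and $B_i(z)1_\psi=f_i(z)1_\psi$. Taking $S'=S$, we conclude that $V(\psi,P)$ is the $\Ui$-module with one generator $1_\psi$ and the relations
\begin{equation}\label{eq:univ}
\Theta_i(z)1_\psi=\xi_i(z)1_\psi,\qquad P(z)B_i(z)1_\psi=0\qquad(i\in\I).
\end{equation}

\underline{Step 5}. Let $V_n\subset V(\psi,P)$ be spanned by the words of length $n$ applied to $1_\psi$. We show by induction that there is a polynomial $P_n\ne0$ with $P_n(z)f_i(z)V_n=0$ for all $i$; this implies that every $V_n$ is finite-dimensional. Take $P_0=P$. By \eqref{eq:quad}, the series $f_i(z)f_j(y)V_n$ are killed by $q_{ij}(z/y)P_n(z)$, and they are also killed by $P_n(y)$. These two Laurent polynomials are coprime, so the ideal they generate contains a nonzero polynomial in $z$ alone. This gives $P_{n+1}$.

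By Corollary~\ref{cor:modules}, $V(\psi,P)$ is an $\ell$-weight module, and this completes the proof of (1). Finally, a simple $\ell$-weight module is generated by an eigenvector. By Steps 1--3, this eigenvector satisfies \eqref{eq:univ} for some $\psi$ and $P$. This proves (2).
\end{proof}

\section{Verification of the intertwining relations}\label{sec:verify}

In this section, we prove the identities assumed in the proof of Theorem~\ref{thm:main}. Their two sides lie in opposite completions, so we first construct a space in which they can be compared.

\subsection{A bimodule over the two completions}

Let $\cB_{\ge n}$ and $\cB_{\le-n}$ be the parts of $\cB$ of degree at least $n$ and at most $-n$. Put
\[
J_n=\cB_{\ge n}\,\cB+\cB\,\cB_{\le-n}.
\]

\begin{lemma}\label{lem:J}
We have $\bigcap_nJ_n=0$. For each $n$ and each weight $\beta$, the space $J_n$ contains the annihilator in $\U^+_\beta$ of a finite-dimensional subspace of $\U^-$.
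\end{lemma}

\begin{proof}
The points of $\cB=\U^0_+\otimes\U^+\otimes\U^0_-$ are separated by the functionals $\lambda^+\otimes\langle\cdot,x\rangle\otimes\lambda^-$, where $x\in\U^-$ and each $\lambda^\pm$ is supported in one degree. We show that such a functional kills $J_n$ for large $n$.

Let $k^+uk^-$ be a homogeneous product of degree at least $n$, so that $\deg k^++\deg u\ge n$. Multiply it on the right by an element of $\cB$ and reorder. Moving $\U^0_+$ to the left past $u$ does not lower the degree of $u$. We therefore obtain a sum of terms $k_1^+u_1u_2k_1^-$, with $u_1,u_2\in\U^+$ and $\deg k_1^++\deg u_1\ge n$. The functional is nonzero on such a term only if $\deg k_1^+$ has one fixed value and $\deg u_1=-\deg x'$ for a component of $\rho(x)$. Since $\deg x'$ is bounded below, this is impossible for large $n$. The space $\cB\,\cB_{\le-n}$ is treated in the same way, using that $\deg x''$ is bounded above.

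For the second statement, take the span of the $x_1x_2$ of weight $-\beta$, with $x_1\in\Nl$, $x_2\in\Ng$, $\deg x_1>-n$ and $\deg x_2<n$. By Lemma~\ref{lem:slope}, it is finite-dimensional, and its annihilator is spanned by products $x_1^*x_2^*$ with $\deg x_1^*\ge n$ or $\deg x_2^*\le-n$.
\end{proof}

For an algebra $\cA$, we put
\[
\cM=\prod_\beta\varprojlim_n\ \cA\otimes(\cB/J_n)_\beta .
\]
Multiplication on either side by an element of degree $d$ maps $J_{n+|d|}$ into $J_n$. Moreover, $\cB_{\ge n}$ acts as zero on $\cB/J_n$ from the left, and $\cB_{\le-n}$ acts as zero from the right. Hence $\cM$ is a bimodule, with $\cA\hot_+\cB$ acting on the left and $\cA\hot_-\cB$ on the right. By Lemma~\ref{lem:J}, if elements of these two algebras have the same image in $\cM$, then they are equal as formal sums.

The pairing lets us view an element of $\cA\otimes\U^+$ as a linear map $\U^-\to\cA$. Every linear map $\omega\colon\U^-\to\cA$ agrees with such an element on any given finite-dimensional subspace. By Lemma~\ref{lem:J}, these approximations converge to a well-defined element of $\cM$, which we denote by $\langle\!\langle\omega\rangle\!\rangle$ or $\langle\!\langle x\mapsto\omega(x)\rangle\!\rangle$. Passing to the limit in \eqref{eq:adjD}, we obtain
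\begin{equation}\label{eq:eM}
e_{\tau i}(z^{-1})\langle\!\langle\omega\rangle\!\rangle=-\langle\!\langle\omega\circ D_i(z)\rangle\!\rangle,\qquad
\langle\!\langle\omega\rangle\!\rangle\, e_{\tau i}(z^{-1})=-\langle\!\langle\omega\circ D'_i(z)\rangle\!\rangle .
\end{equation}
Here and below, elements of $\U$ written outside the double brackets act on the second factor.

\subsection{Proof of the identities \eqref{eq:main}}

\begin{proposition}\label{prop:verify}
For every generator $b$ of $\Ui$, we have $\cR_+^{-1}\Di_+(b)\cR_+=\cR_-\Di_-(b)\cR_-^{-1}$. For every generator $b$ of $\U$, we have $R_+^{-1}\Delta_+(b)R_+=R_-\Delta_-(b)R_-^{-1}$.
\end{proposition}

\begin{proof}
First take $\cA=\Ui$. By \eqref{eq:orth}, a product of sufficiently long truncations of $\cR_+$ and $\cR_-$ takes the value $\w(x_1)\w(x_2)$ on $x_1x_2$, for given $x_1\in\Nl$ and $x_2\in\Ng$. By Proposition~\ref{prop:factor}, this means that
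\[
\cR_+\cR_-=\langle\!\langle\w\rangle\!\rangle\quad\text{in }\cM .
\]

\underline{Case (1): $b=B_{i,k}$}. Write $\Di_\pm(B_i(z))=1\otimes f_i(z)+h^\pm(z)$, so that the coefficients of $h^\pm(z)$ lie in $\Ui\hot_\pm\cB$. Apply \eqref{eq:fu} to the products of truncations and pass to the limit. This gives
\begin{align*}
&[f_i(z),\cR_+]\,\cR_-+\cR_+\,[f_i(z),\cR_-]\\
&\qquad=-\varphi_i^+(z)\langle\!\langle x\mapsto\w(f_i(z)x)\rangle\!\rangle+\langle\!\langle x\mapsto\w(xf_i(z))\rangle\!\rangle\,\varphi_i^-(z).
\end{align*}
By \eqref{eq:eM}, \eqref{eq:left} and \eqref{eq:right}, we have
\begin{align*}
h^+(z)\cR_+\cR_-&=\varphi_i^+(z)\langle\!\langle x\mapsto B_i(z)\w(x)-\Theta_i(z)\w(D_i(z)x)\rangle\!\rangle\\
&=\varphi_i^+(z)\langle\!\langle x\mapsto\w(f_i(z)x)\rangle\!\rangle,\\
\cR_+\cR_-h^-(z)&=\langle\!\langle x\mapsto\w(x)B_i(z)-\w(D'_i(z)x)\Theta_{\tau i}(z^{-1})\rangle\!\rangle\,\varphi_i^-(z)\\
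&=\langle\!\langle x\mapsto\w(xf_i(z))\rangle\!\rangle\,\varphi_i^-(z).
\end{align*}
Combining the three identities, we obtain
\[
\big([f_i(z),\cR_+]+h^+(z)\cR_+\big)\cR_-=\cR_+\big(\cR_-h^-(z)-[f_i(z),\cR_-]\big).
\]
Multiply by $\cR_+^{-1}$ on the left and by $\cR_-^{-1}$ on the right. Then
\[
\cR_+^{-1}\big([f_i(z),\cR_+]+h^+(z)\cR_+\big)=\big(\cR_-h^-(z)-[f_i(z),\cR_-]\big)\cR_-^{-1}
\]
holds in $\cM$, and hence as formal sums. Adding $1\otimes f_i(z)$ to both sides gives the assertion.

\underline{Case (2): $b\in\cT$}. Put $\phi=\varphi_i^+(z)\varphi^-_{\tau i}(z^{-1})$. Conjugation by $\phi$ preserves the pairing, and multiplies $F$ by $\prod_aG_{ii_a}(z,z_a)$. Hence conjugation by $\Theta_i(z)\otimes\phi$ sends $\langle\!\langle\w\rangle\!\rangle$ to $\langle\!\langle\Ad\Theta_i(z)\circ\w\circ\Ad\phi^{-1}\rangle\!\rangle$, which equals $\langle\!\langle\w\rangle\!\rangle$ by \eqref{eq:equiv}. Thus $\Di_+(b)\cR_+\cR_-=\cR_+\cR_-\Di_-(b)$, and we conclude as in Case (1).

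\underline{Case (3): $b\in\U$}. Take $\cA=\U$. By \eqref{eq:orth}, $R_+R_-=\langle\!\langle x\mapsto x\rangle\!\rangle$. For $b=f_{i,k}$, we repeat Case (1) with $\w(x)=x$ and without the terms containing $\Theta$. For $b\in\U^0$, we repeat Case (2). Finally, put $e=e_{\tau i}(z^{-1})$. By \eqref{eq:eM},
\begin{align*}
&\Delta_+(e)R_+R_--R_+R_-\Delta_-(e)\\
&\qquad=\big\langle\!\big\langle x\mapsto[e,x]-\varphi^-_{\tau i}(z^{-1})D_i(z)x+D'_i(z)x\ \varphi^+_{\tau i}(z^{-1})\big\rangle\!\big\rangle,
\end{align*}
which is zero by \eqref{eq:ex}. We conclude as before.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\end{document}
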